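\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\UU}{\overline{\mathsf{U}}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\co}{\colon}

\title[The coherence problem for the constructive simplicial model]{The coherence problem for the constructive\\ simplicial model of Univalent Foundations}
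\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gambino and Henry proved constructively that Kan fibrations between cofibrant simplicial sets form a comprehension category with the type constructors of Martin-L\"of type theory and a univalent universe. They asked whether it can be split into a model. We show that it can if and only if De Morgan's law holds for bounded formulas. The answer is therefore negative constructively: a splitting would decide the halting problem and interpret classical higher-order arithmetic. The obstruction survives any change of $\Pi$-types and the weakening of the $\beta$-rule to a homotopy. It is already present for a universe closed under $\Sigma$-types alone, and it prevents even an interpretation of the syntax with their $\Pi$-types. We also show that the general coherence theorem to which the problem had been reduced is false classically.
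\end{abstract}

\maketitle

\section*{Introduction}

\noindent\textbf{Context and motivation.}
Voevodsky's simplicial model~\cite{KL} interprets Martin-L\"of type theory with the Univalence Axiom, written ML(UA), in a classical set theory far stronger than the type theory. Whether it has a constructive version was among the first questions asked about it. Bezem, Coquand and Parmann~\cite{BCP} showed that the original construction does not carry over, since Kan complexes are not constructively closed under exponentials. This led to the cubical models~\cite{CCHM,ACCRS,CHS} and to simplicial sets with more structured fibrations~\cite{vdBF}.

Gambino and Henry~\cite{GH} keep the usual Kan fibrations and restrict to \emph{cofibrant} simplicial sets, those in which degeneracy is decidable. They obtain a comprehension category $\cC$ with the constructors $0$, $1$, $\mathbb{N}$, $+$, $\Sigma$, $\Id$, $\Pi$ and a univalent universe. Its $\Pi$-types are cofibrant replacements of dependent products, and are only weakly stable under substitution. To obtain a model, one has to \emph{split} $\cC$, that is, replace it by an equivalent comprehension category in which all the structure commutes strictly with substitution. The known methods for doing so~\cite{Hofmann,LW,Shulman} do not apply. The main open problem of~\cite[Section~8]{GH} is whether a comprehension category of this kind can nevertheless be split.

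\smallskip
\noindent\textbf{Main results.}
We solve this problem by determining its exact logical strength. By \emph{De Morgan's law} we mean the scheme $\neg(\varphi\wedge\psi)\to\neg\varphi\vee\neg\psi$ for bounded formulas of set theory. Our main result, Theorem~\ref{thm:main}, is that
\[
\cC \text{ can be split into a model of ML(UA)} \quad\Longleftrightarrow\quad \text{De Morgan's law holds.}
\]
The negative half is robust, as the following results show.
\begin{itemize}
\item Theorem~\ref{thm:pi} derives De Morgan's law from any abstraction operation that commutes with substitution. It does not matter which cofibrant object serves as the function type, and the $\beta$-rule is needed only up to homotopy.
\item Theorem~\ref{thm:universe} derives the law for small sets from a universe closed under $\Sigma$-types, with no use of $\Pi$-types.
\item Corollary~\ref{cor:syntax} derives it for small sets from a mere interpretation of the syntax in which the type constructors receive the meaning given to them in~\cite{GH}.
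\item Proposition~\ref{prop:strength} shows that the law for small sets interprets classical higher-order arithmetic.
\item Corollary~\ref{cor:classical} gives, classically, a comprehension category with all the structure of $\cC$ that cannot be split.
\end{itemize}
We settle two further points raised in~\cite{GH}. Contrary to the expectation expressed there, $W$-types of fibrations between bifibrant objects cannot be proved cofibrant (Proposition~\ref{prop:W}). The resizing assumption used there to close the universe under $\Pi$-types is unnecessary (Proposition~\ref{prop:size}). Thus the weak structure exists predicatively, while its strictification is impredicative.

These results do not produce a constructive simplicial model, and they do not exclude one. They show that the route proposed in~\cite{GH} cannot be completed, and Section~\ref{sec:conclusion} says what any other route has to give up.

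\smallskip
\noindent\textbf{Novel aspects.}
It is observed in~\cite[Remark~8.5]{GH} that cofibrant objects need not be closed under dependent products, so that one particular method, that of Lumsdaine and Warren~\cite{LW}, is unavailable. Our point is that no other method can succeed. Stability under substitution forces an operation that binds a variable to send certain edges to degenerate edges, and whether it is forced to do so depends on an arbitrary proposition. Cofibrancy then decides the negation of that proposition. The argument is short, and it concerns exactly the objects for which the obstruction of~\cite{BCP} disappears. In the case of a judgemental $\beta$-rule it is related to the classical fact that a natural abstraction yields true exponentials once idempotents are split~\cite{Hayashi}.

There are also coherence theorems that replace a model by one which is only weakly equivalent to it. These include Bocquet's theorem for propositional computation rules~\cite{Bocquet} and recent work on the internal language conjecture~\cite{IL,Maruyama}. They change the underlying category, and our results show that some such change is unavoidable.

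\smallskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec:prelim} fixes terminology and recalls what we need from~\cite{GH}. Sections~\ref{sec:pi}, \ref{sec:universe} and~\ref{sec:syntax} establish the obstructions. Section~\ref{sec:products} studies degeneracy in dependent products and $W$-types, and Section~\ref{sec:split} constructs the splitting from De Morgan's law. Section~\ref{sec:conclusion} draws the metamathematical consequences. The appendix removes the resizing assumption.

\smallskip
\noindent\textbf{Remarks on constructivity.}
Our metatheory is Constructive Zermelo--Fraenkel set theory (CZF) with an inaccessible set $\mathsf{u}$, whose elements are called \emph{small}. Following~\cite{GH}, a fibration comes with chosen horn fillers, which maps need not preserve. Structure on a comprehension category is understood to be given by operations. Only Corollary~\ref{cor:classical} is proved classically.

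\section{Preliminaries}\label{sec:prelim}

For an $n$-simplex $x$ and a map $\alpha\co[m]\to[n]$, we write $x\alpha$ for the resulting $m$-simplex. Thus $d_ix=x\delta^i$ and $s_ix=x\sigma^i$. A simplex $x$ lies in the image of $s_i$ if and only if $x=s_id_ix$. In particular, simplicial subsets of cofibrant simplicial sets are cofibrant. We identify a set with the corresponding discrete simplicial set, which is a cofibrant Kan complex.

Let $\cC$ be the comprehension category whose contexts are the cofibrant simplicial sets and whose types are the fibrations between them. Numbered references to~\cite{GH} are to the arXiv version.

\begin{theorem}[Gambino and Henry]\label{thm:GH}\hfill
\begin{enumerate}[(i)]
\item Cofibrant simplicial sets are closed under finite limits, and in such a simplicial set it is decidable whether a simplex lies in the image of a given $s_i$ \cite[Section~1 and Lemma~2.1]{GH}.
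\item Dependent product along a fibration with cofibrant domain preserves fibrations \cite[Theorem~4.1]{GH}.
\item $\cC$ has $0$, $1$, $\mathbb{N}$, $+$ and $\Sigma$-types given by their universal properties, weakly stable $\Id$-types given by fibrewise path objects, and weakly stable $\Pi$-types given by cofibrant replacements $\LL(\Pi_AB)$ \cite[Theorem~8.1]{GH}.
\item There is a small fibration $\pi_c\co\UU_c\to\U_c$ between cofibrant objects, with $\U_c$ fibrant, of which every small fibration between cofibrant objects is a pullback. Let $\mathsf{Weq}(\pi_c)$ be the object of bi-invertible maps between its fibres. Any map $\U_c^{\Delta[1]}\to\mathsf{Weq}(\pi_c)$ over $\U_c\times\U_c$ sending constant paths to identities is a weak equivalence \cite[Theorems~6.4, 7.4 and~7.6]{GH}.
\item The $n$-simplices of $\LL X$ are pairs $(s,x)$. Here $s$ belongs to a certain finite set $D_n$ of sets of faces of $\Delta[n]$, and $x\in X_n$ is such that $x\delta$ is degenerate for all $\delta\in s$. The projection $\LL X\to X$ is bijective on vertices \cite[Proposition~A.7]{GH}.
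\end{enumerate}
\end{theorem}

Let $K$ be the nerve of the group $\mathbb{Z}/2$, with vertex $*$ and non-degenerate edge $g$. Let $E\to K$ be its double cover: $E$ is the nerve of the groupoid with objects $0,1$ and a single arrow $u\to v$ for each pair, which is sent to $v-u$. Both $K$ and $E$ have finitely many simplices in each dimension. So $K$ is a cofibrant Kan complex, and $E\to K$ is a small fibration between cofibrant objects. We use two facts about them.
\begin{enumerate}[(K1)]
\item A map $K\to K$ homotopic to the identity fixes $g$. Indeed, homotopic maps come from conjugate endomorphisms of $\mathbb{Z}/2$.
\item No edge of $E$ lying over $g$ is a loop.
\end{enumerate}

By a \emph{strict model} we mean a split full comprehension category with a terminal object $1$, or equivalently a category with families. We write $\Gamma.A$ for context extension, $\Tm(\Gamma,A)$ for terms and $[\sigma]$ for substitution, and we leave weakening implicit. A closed type $X$ is identified with the context $1.X$.

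\begin{definition}\label{def:realisation}\hfill
\begin{enumerate}[(i)]
\item A \emph{realisation} of a strict model is a functor $|{-}|$ from its contexts to $\SSet$ with the following properties. It preserves the terminal object and the pullback squares $\Theta.A[\sigma]\to\Gamma.A$ over $\sigma\co\Theta\to\Gamma$. For every type $A$ over $\Gamma$, the fibre $|A|_\gamma$ of $|\Gamma.A|\to|\Gamma|$ over each vertex $\gamma$ is cofibrant.
\item A \emph{splitting} of $\cC$ is a strict model together with an equivalence of comprehension categories to $\cC$.
\end{enumerate}
\end{definition}

A splitting has a full and faithful realisation, in which every fibration between cofibrant objects is isomorphic to some $|\Gamma.A|\to|\Gamma|$. Realisations are much more general: they need be neither full nor faithful, and contexts need not be realised by cofibrant objects.

We use De Morgan's law in the following form:
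\begin{equation}\label{eq:DM}\tag{DM}
\text{for all sets $S$ and $Z$, if $S\times Z=\emptyset$ then $S=\emptyset$ or $Z=\emptyset$.}
\end{equation}
It is equivalent to the statement that $S=\emptyset$ is decidable for every set $S$. For one implication take $Z=\{0\mid S=\emptyset\}$. For the other, note that $S\neq\emptyset$ and $S\times Z=\emptyset$ imply $Z=\emptyset$. The same equivalence holds for the restrictions of both statements to small sets. Applying the second form to a set of counterexamples shows that, under (DM), a conjunction of decidable bounded statements indexed by a set is decidable.

\section{Function types}\label{sec:pi}

We first isolate the way in which strict substitution produces degenerate edges. Fix a strict model with a realisation. Let $X$ be a closed type and $Y$ a type over $\Gamma$. A term $f\in\Tm(\Gamma.X,Y)$ induces a map $|f|_\gamma\co|X|\to|Y|_\gamma$ for each vertex $\gamma$ of $|\Gamma|$.

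\begin{lemma}\label{lem:constant}
Let $\zeta\co\Theta\to\Gamma$ be such that $f[\zeta.X]$ is the weakening of a term $y\in\Tm(\Theta,Y[\zeta])$. If $\gamma$ is in the image of $|\zeta|$, then $|f|_\gamma$ sends every edge to a degenerate edge.
\end{lemma}

\begin{proof}
Let $\gamma=|\zeta|(\vartheta)$. Since substitution squares are realised as pullbacks, $|Y|_\gamma\cong|Y[\zeta]|_\vartheta$. Under this isomorphism $|f|_\gamma$ is the constant map at the vertex determined by $y$.
\end{proof}

\begin{definition}\label{def:abstraction}
Let $S$ and $X$ be closed types. A \emph{stable function type} from $S$ to $X$ consists of a closed type $Y$, a term $\app\in\Tm(Y.S,X)$ and functions $\lambda\co\Tm(\Theta.S,X)\to\Tm(\Theta,Y)$, one for each context $\Theta$, such that:
\begin{enumerate}[(a)]
\item $\lambda(b)[\sigma]=\lambda(b[\sigma.S])$ for every substitution $\sigma$;
\item the maps $|\Theta.S|\to|X|$ induced by $\app(\lambda(b),-)$ and by $b$ are homotopic.
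\end{enumerate}
\end{definition}

Strictly stable $\Pi$-types provide stable function types, with equality in~(b). In a splitting it is enough for the $\beta$-rule to be witnessed by a term of an identity type. Indeed, the path fibration of $|X|$ is then a type, so the eliminator maps the identity type of $X$ to $|X|^{\Delta[1]}$ over $|X|\times|X|$.

\begin{theorem}\label{thm:pi}
Let $S$ and $Z$ be sets with $S\times Z=\emptyset$. Consider a strict model with a faithful realisation, in which $S$, $Z$ and $K$ are realisations of closed types, the last having a closed term $x_0$. If there is a stable function type from $S$ to $K$, then $S=\emptyset$ or $Z=\emptyset$.

In particular, if $\cC$ has a splitting with strictly stable $\Pi$-types, then \textup{(DM)} holds.
\end{theorem}

\begin{proof}
Let $Y$ be the stable function type, and let $x$ be the variable of type $K$. Define
\[
f=\lambda(x)\in\Tm(K,Y),\qquad y=\lambda(x_0)\in\Tm(1,Y).
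\]
The context $Z.K.S$ has empty realisation, so $x=x_0$ in it, by faithfulness. By~(a), the weakenings of $f$ and $y$ to $Z.K$ are therefore equal. Together with~(b), this gives
\begin{equation}\label{eq:two}
|f|\circ\mathrm{pr}_K=|y|\circ{!}\ \co\ Z\times K\to|Y|,
\qquad
|\app|\circ(|f|\times S)\simeq\mathrm{pr}_K\ \co\ K\times S\to K.
\end{equation}

Consider the edge $e=|f|(g)$ of $|Y|$. If $Z$ has an element, then $e$ is degenerate by the first relation. If $S$ has an element $s$, then $|\app|(|f|(-),s)\co K\to K$ is homotopic to the identity by the second. So $|\app|(e,s)=g$ by (K1), and $e$ is not degenerate.

Since $|Y|$ is cofibrant, $e$ is either degenerate or not. In the first case $S=\emptyset$, and in the second $Z=\emptyset$.
\end{proof}

\section{The universe}\label{sec:universe}

The $\Pi$-types are not the only source of difficulty. The $\Sigma$-types of $\cC$ are stable up to canonical isomorphism, but the operation that forms their codes binds a variable and takes values in a cofibrant object. We show that this is already too much.

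\begin{lemma}\label{lem:monodromy}
Let $V\to U$ and $f\co K\to U$ be maps of simplicial sets, and let $S$ be an inhabited set. Suppose that there are maps $i\co S\times E\to f^*V$ and $r\co f^*V\to S\times E$ over $K$ such that $ri$ is the identity on vertices. Then $f(g)$ is not degenerate.
\end{lemma}

\begin{proof}
Take a vertex $z$ of $S\times E$ and write $i(z)=(*,w)$, where $w$ is a vertex of $V$ over $f(*)$. If $f(g)$ is degenerate, then $f(g)=s_0f(*)$, and so $(g,s_0w)$ is a loop at $i(z)$ lying over $g$. Its image under $r$ is a loop at $z$ lying over $g$, which contradicts (K2).
\end{proof}

\begin{theorem}\label{thm:universe}
Suppose that a splitting of $\cC$ has a closed type $U$ and a type $\El$ over $U$ with the following properties.
\begin{enumerate}[(a)]
\item Every small set, as a fibration over a point, and the fibration $E\to K$ are pullbacks of $|U.\El|\to|U|$.
\item There is an operation sending $a\in\Tm(\Theta,U)$ and $b\in\Tm(\Theta.\El(a),U)$ to a term $\hat\Sigma(a,b)\in\Tm(\Theta,U)$, and it commutes with substitution.
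\item $|\Theta.\El(\hat\Sigma(a,b))|$ is homotopy equivalent over $|\Theta|$ to $|\Theta.\El(a).\El(b)|$.
\end{enumerate}
Then \textup{(DM)} holds for small sets.
\end{theorem}

\begin{proof}
Let $S$ and $Z$ be small sets with $S\times Z=\emptyset$. By~(a) and fullness, there are terms $a\in\Tm(1,U)$ and $c\in\Tm(K,U)$ classifying $S$ and $E\to K$. Let $x_0$ be the closed term of type $K$, and put
\[
f=\hat\Sigma(a,c(x))\in\Tm(K,U).
\]
The context $Z.K.\El(a)$ has empty realisation, so $c(x)=c(x_0)$ in it. By~(b), the weakening of $f$ to $Z.K$ is that of the closed term $\hat\Sigma(a,c(x_0))$. By Lemma~\ref{lem:constant}, the edge $|f|(g)$ is degenerate if $Z$ has an element.

By~(c), the pullback of $|U.\El|$ along $|f|$ is homotopy equivalent over $K$ to $S\times E$. The fibre of $S\times E\to K$ is discrete, so a self-map that is homotopic to the identity over $K$ fixes all vertices. By Lemma~\ref{lem:monodromy}, $|f|(g)$ is not degenerate if $S$ has an element. Since $|U|$ is cofibrant, $S=\emptyset$ or $Z=\emptyset$.
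\end{proof}

\section{Interpreting the syntax}\label{sec:syntax}

One might ask for less than a splitting, namely for a realisation of the syntactic model alone. Such a realisation is not faithful, so the preceding arguments do not apply. However, the role of the empty context can be played by a substitution that triggers a computation rule. We write $2$ for the type of Booleans.

\begin{theorem}\label{thm:syntax}
Consider a strict model with strictly stable $\Pi$-types and Booleans, and a realisation in which $|2|$ is the set $\{\true,\false\}$. Suppose that some closed type $X$ has a closed term $x_0$ and that $|X|$ has a non-degenerate edge.

Let $S$ be a type over $\Gamma$, and let $\gamma$ be a vertex of $|\Gamma|$ such that application induces a bijection from the vertices of $|S\to2|_\gamma$ to the maps $|S|_\gamma\to|2|$. Then it is decidable whether a given map $\alpha\co|S|_\gamma\to|2|$ is constant at $\false$.
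\end{theorem}

\begin{proof}
Let $\Gamma'=\Gamma.(S\to2)$, with last variable $\varphi$, and define
\[
f=\lambda s.\ \mathsf{if}\ \varphi(s)\ \mathsf{then}\ x\ \mathsf{else}\ x_0\ \in\ \Tm(\Gamma'.X,\,S\to X).
\]
Let $\zeta\co\Gamma\to\Gamma'$ substitute $\lambda s.\false$ for $\varphi$. By the computation rules, $f[\zeta.X]=\lambda s.x_0$, which is a weakening of a term over $\Gamma$. Let $\gamma'$ be the vertex of $|\Gamma'|$ over $\gamma$ that corresponds to $\alpha$. Let $h$ be a non-degenerate edge of $|X|$, and put $e=|f|_{\gamma'}(h)$.

Suppose that $\alpha$ is constant at $\false$. By the $\beta$-rule, $|\zeta|(\gamma)$ also corresponds to $\alpha$, so $\gamma'=|\zeta|(\gamma)$. By Lemma~\ref{lem:constant}, $e$ is degenerate.

Suppose instead that $\alpha(s)=\true$ for a vertex $s$. The conditional is realised by a map $|2|\times|X|\to|X|$ whose restriction to $\true$ is the identity. By the $\beta$-rule, applying $e$ to $s$ therefore gives $h$, and so $e$ is not degenerate.

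The map $\alpha$ is determined by its values on vertices, each of which is $\true$ or $\false$. Hence $\alpha$ is constant at $\false$ if and only if $e$ is degenerate. This is decidable, because $|S\to X|_{\gamma'}$ is cofibrant.
\end{proof}

\begin{corollary}\label{cor:syntax}
Suppose that the syntactic model of Martin-L\"of type theory has a realisation with the following properties. The type $2$ is realised by $\{\true,\false\}$ and the universe by $\pi_c$. The $\Pi$-types, with their application maps, are realised by dependent products or by pullbacks of their cofibrant replacements $\LL(\Pi_AB)$. Then \textup{(DM)} holds for small sets.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:syntax} with $\Gamma$ and $X$ both equal to the universe and with $S=\El$. The universe has a closed term. It has a non-degenerate edge by Lemma~\ref{lem:monodromy}, applied to a map classifying $E\to K$. The bijection on vertices follows from part~(v) of Theorem~\ref{thm:GH}.

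Every small set is of the form $|\El|_\gamma$. The map on it with constant value $\true$ is constant at $\false$ if and only if the set is empty.
\end{proof}

\section{Degeneracy in dependent products and $W$-types}\label{sec:products}

We turn to the converse direction. Let $p\co A\to X$ and $q\co B\to A$ be maps of simplicial sets. An $n$-simplex of $\Pi_AB$ is a pair $(x,t)$, where $x\in X_n$ and $t\co A[x]\to B$ is a map over $A$. The $m$-simplices of $A[x]$ are the pairs $(\alpha,a)$ with $\alpha\co[m]\to[n]$, $a\in A_m$ and $x\alpha=p(a)$.

On its face, degeneracy of $(x,t)$ is a family of equations in $B$, and De Morgan's law does not decide equations. The next lemma replaces them by statements about degeneracy.

\begin{lemma}\label{lem:criterion}
Let $0\leq i<n$. An $n$-simplex $y=(x,t)$ of $\Pi_AB$ lies in the image of $s_i$ if and only if the following two conditions hold.
\begin{enumerate}[(a)]
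\item The simplex $x$ lies in the image of $s_i$.
\item For every simplex of $A[x]$ of the form $(\beta,s_ja)$ with $\beta(j)=i$ and $\beta(j+1)=i+1$, the simplex $t(\beta,s_ja)$ lies in the image of $s_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\delta^i\sigma^i\co[n]\to[n]$. This map sends $i$ to $i+1$ and fixes the other elements. The simplex $y$ lies in the image of $s_i$ if and only if $y\theta=y$. This means that $x\theta=x$, which is~(a), and that
\begin{equation}\label{eq:theta}
t(\theta\alpha,a)=t(\alpha,a)\quad\text{for all $(\alpha,a)$ in $A[x]$.}
\end{equation}
We assume~(a) and show that~\eqref{eq:theta} is equivalent to~(b).

Assume~\eqref{eq:theta}, and let $(\beta,s_ja)$ be as in~(b). Since $\theta\beta(j)=\theta\beta(j+1)$, the simplex $(\theta\beta,s_ja)$ of $A[x]$ lies in the image of $s_j$. Hence so does $t(\beta,s_ja)=t(\theta\beta,s_ja)$.

Conversely, assume~(b). We prove~\eqref{eq:theta} by induction on the number of elements that $\alpha\co[m]\to[n]$ sends to $i$. If there are none, then $\theta\alpha=\alpha$. Otherwise, let $j$ be the largest one, and let $\alpha'$ agree with $\alpha$ except that $\alpha'(j)=i+1$. Define $\beta\co[m+1]\to[n]$ by
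\[
\beta(l)=\alpha(l)\ \text{ for } l\leq j,\qquad \beta(l)=\alpha'(l-1)\ \text{ for } l>j.
\]
Then $\beta(j)=i$, $\beta(j+1)=i+1$ and $\theta\beta=\theta\alpha\sigma^j$. As $x\theta=x$, we get $x\beta=x\alpha\sigma^j=p(s_ja)$. So $(\beta,s_ja)$ is a simplex of $A[x]$, and its faces $d_{j+1}$ and $d_j$ are $(\alpha,a)$ and $(\alpha',a)$. By~(b), the corresponding two faces of $t(\beta,s_ja)$ are equal. Using the induction hypothesis and $\theta\alpha'=\theta\alpha$, we conclude that
\[
t(\alpha,a)=t(\alpha',a)=t(\theta\alpha',a)=t(\theta\alpha,a).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:products}
Assume \textup{(DM)}. If $X$ and $B$ are cofibrant, then so is $\Pi_AB$.
\end{proposition}

\begin{proof}
By part~(i) of Theorem~\ref{thm:GH}, condition~(a) of Lemma~\ref{lem:criterion} is decidable, and condition~(b) is a conjunction of decidable statements indexed by a set. So~(b) is decidable by (DM). For each simplex there are only finitely many values of $i$ to test.
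\end{proof}

The $W$-type of a map $p\co A\to X$ is the initial algebra of the functor $P$ that sends a simplicial set $Y$ to the total space of $\Pi_A(A\times Y)\to X$; see~\cite{vdBM}. In the next proposition we assume that the initial algebras in question exist.

\begin{proposition}\label{prop:W}\hfill
\begin{enumerate}[(i)]
\item Under \textup{(DM)}, the $W$-type of a map with cofibrant codomain is cofibrant.
\item Let $S$ be a set and $p\co S\to K+1$ the constant map at the second summand, which is a fibration between bifibrant objects. If its $W$-type is cofibrant, then $S=\emptyset$ is decidable.
\end{enumerate}
\end{proposition}

\begin{proof}
For part~(i), let $W'\subseteq W$ consist of the simplices $w$ such that, for all $\alpha$ and $j$, it is decidable whether $w\alpha$ lies in the image of $s_j$. This is a simplicial subset. The structure map $P(W)\to W$ is an isomorphism. By Lemma~\ref{lem:criterion} and (DM), it sends $P(W')$ into $W'$. Hence $W'=W$ by initiality.

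For part~(ii), we have $W\cong K+W^S$. So $K^S$ is isomorphic to a simplicial subset of $W$, and is cofibrant. The edge of $K^S$ with all components equal to $g$ is degenerate if and only if $S=\emptyset$.
\end{proof}

\section{A splitting from De Morgan's law}\label{sec:split}

We recall the result of Lumsdaine and Warren~\cite[Definition~3.1.3 and Theorem~3.4.1]{LW}. A full comprehension category satisfies \emph{condition} (LF) if its base has finite products, and has dependent products of display maps and of product projections along display maps.

Under this condition there is an equivalent split comprehension category $\cC_!$ with the same base. A type over $\Gamma$ in it is a triple $(V,F,a)$, where $F$ is an original type over $V$ and $a\co\Gamma\to V$. Substitution acts by precomposition on $a$. Weakly stable $0$, $1$, $+$, $\Sigma$, $\Id$ and $\Pi$-types induce strictly stable ones in $\cC_!$. For each constructor, the components $V$ and $F$ of the result depend only on the corresponding components of the arguments, and $F$ is obtained by applying the original constructor to pullbacks of the given types.

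\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(i)]
\item De Morgan's law \textup{(DM)}.
\item Cofibrant simplicial sets are closed under dependent products.
\item $\cC$ satisfies condition \textup{(LF)}.
\item $\cC$ has a splitting with strictly stable $\Pi$-types.
\item $\cC$ has a splitting that is a model of \textup{ML(UA)}, with the judgemental $\eta$-rule for $\Pi$-types and with the universe $\pi_c$ strictly closed under all the type constructors.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:products} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. The result just recalled gives (iii)$\Rightarrow$(iv), and Theorem~\ref{thm:pi} gives (iv)$\Rightarrow$(i). Since (v) implies (iv), it remains to derive (v) from (ii) and (iii). We do so in three steps.

\smallskip
\noindent\emph{Type constructors.} By~(ii) and part~(ii) of Theorem~\ref{thm:GH}, dependent products of types of $\cC$ are types of $\cC$. We take them as $\Pi$-types, and keep the other constructors. Then $\cC_!$ has strictly stable $0$, $1$, $+$, $\Sigma$, $\Id$ and $\Pi$-types. The $\eta$-rule holds by the universal property of dependent products. The natural numbers are given by the triple $(1,\mathbb{N},!)$. Their eliminator is uniquely determined by its computation rules, so it commutes with substitution.

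\smallskip
\noindent\emph{The universe.} We add a separate copy of the small types, a device also used in~\cite[Appendix~A]{Shulman}. Define a strict model $\cT$, with the same contexts, by
\[
\mathrm{Ty}_{\cT}(\Gamma)=\SSet(\Gamma,\U_c)+\mathrm{Ty}_{\cC_!}(\Gamma).
\]
Write $\El(a)$ for the type in the first summand given by $a$. Let $\iota\co\mathrm{Ty}_{\cT}\to\mathrm{Ty}_{\cC_!}$ send $\El(a)$ to $(\U_c,\UU_c,a)$ and be the identity on the second summand. It commutes with substitution, and we define context extension and terms through it. Then $\cT$ is again a splitting of $\cC$. Its universe is the closed type $(1,\U_c,!)$, whose terms over $\Gamma$ are the maps $\Gamma\to\U_c$.

Fix a type constructor. If one of its type arguments lies in the second summand, we apply $\iota$ and use the constructor of $\cC_!$. Otherwise, the constructor of $\cC_!$ yields a triple $(V,F,n)$. Here $V$ and $F$ depend only on the constructor, and $n$ is natural in $\Gamma$. Each constructor preserves small fibrations, since $\mathsf{u}$ is inaccessible. So $F\to V$ is a small fibration between cofibrant objects, and we fix a pullback square exhibiting it as the pullback of $\pi_c$ along some $c\co V\to\U_c$. We declare $cn$ to be the code for the constructor and $\El(cn)$ to be its value. This case includes $0$, $1$ and $\mathbb{N}$.

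Substitution preserves the two summands, so these operations are strictly stable. The universe is strictly closed under them by definition. The chosen pullback square gives an isomorphism between the context extensions by $\El(cn)$ and by $(V,F,n)$, natural in $\Gamma$. We transport the introduction and elimination operations along it. This preserves their computation rules and their stability.

\smallskip
\noindent\emph{Univalence.} In $\cT$, the $\Pi$-types are dependent products and the $\Id$-types are path objects. Hence the type of bi-invertible maps $\El(a)\to\El(b)$, over $\U_c\times\U_c$, is isomorphic to $\mathsf{Weq}(\pi_c)$. The canonical map to it from $\Id(a,b)$ sends constant paths to identities. By part~(iv) of Theorem~\ref{thm:GH}, it is a weak equivalence. Its domain and codomain are bifibrant over $\U_c\times\U_c$, so it has a fibrewise homotopy inverse. This inverse and the two homotopies give a term witnessing the Univalence Axiom.
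\end{proof}

\section{Conclusions and future work}\label{sec:conclusion}

Each of the obstructions above yields De Morgan's law at least for small sets. We now record how far from constructive this is.

\begin{proposition}\label{prop:strength}
Assume \textup{(DM)} for small sets.
\begin{enumerate}[(i)]
\item For every $\alpha\co\mathbb{N}\to2$, it is decidable whether $\alpha$ is identically zero. In particular, it is decidable whether a given Turing machine runs forever.
\item The sets $P_0=\mathbb{N}$ and $P_{k+1}=2^{P_k}$ interpret classical higher-order arithmetic with full comprehension.
\end{enumerate}
\end{proposition}

\begin{proof}
For part~(i), consider the small set $\{n\mid\alpha(n)=1\}$.

For part~(ii), write formulas using $\bot$, $\wedge$, $\to$ and $\forall$. The atomic formulas are equations between numerical terms and formulas $t\in X$, which we read as $X(t)=1$. Every formula is decidable, by induction on its structure. The only non-trivial case is that of a universal quantifier over $P_k$, where the counterexamples form a small set. Hence classical logic is valid, and every formula has a characteristic function, which gives comprehension. Extensionality and induction are immediate.
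\end{proof}

Martin-L\"of type theory and CZF with an inaccessible set are both much weaker than second-order arithmetic~\cite{GR,RGP}. So a splitting of $\cC$ would reopen the gap in proof-theoretic strength that a constructive simplicial model is meant to close. Moreover, part~(i) contradicts Church's thesis. That thesis is consistent even with impredicative intuitionistic set theory and an inaccessible set, relative to the corresponding classical theory~\cite{FS}. Hence (DM) is unprovable in our metatheory, with or without the resizing assumption of~\cite{GH}.

The problem in~\cite{GH} is posed for an arbitrary comprehension category with the structure that $\cC$ has. In that generality, it has a negative answer even in classical mathematics. The proof uses the unprovability just noted.

\begin{corollary}\label{cor:classical}
Classically, there is a countable comprehension category that has all the structure listed in~\cite[Theorem~8.1]{GH}, including a univalent universe, and is not equivalent to any strict model with strictly stable $\Pi$-types.
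\end{corollary}

\begin{proof}
By Kripke's completeness theorem, the metatheory of~\cite{GH} has a countable rooted Kripke model with the following property. There are elements $S$ and $Z$ at the root, such that the root forces $S\times Z=\emptyset$ but forces neither $S=\emptyset$ nor $Z=\emptyset$.

Define a comprehension category as follows. Its contexts are the elements at the root that are forced to be cofibrant simplicial sets. Its types are those forced to be fibrations between them. Its maps are those forced to be simplicial maps, modulo forced equality. An existential statement forced at the root has a witness at the root. Each item of~\cite[Theorem~8.1]{GH} provides objects and maps subject to equations, with univalence expressed by homotopies. Hence all of this structure is inherited.

Suppose that this comprehension category is equivalent to a strict model with strictly stable $\Pi$-types. The first paragraph of the proof of Theorem~\ref{thm:pi} uses only that parallel maps out of $Z\times K\times S$ are equal, which is true here. So it yields a context $Y$ and maps satisfying~\eqref{eq:two}, with equality in place of homotopy. The root forces these equations and the cofibrancy of $Y$. The rest of that proof is a deduction in CZF, so the root forces $S=\emptyset\vee Z=\emptyset$. This contradicts the choice of $S$ and $Z$.
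\end{proof}

Theorem~\ref{thm:pi} shows that a constructive model whose terms are simplicial maps, and whose types include the cofibrant Kan complexes, must also have types that are not known to be cofibrant. If one insists on cofibrant types, the realisation must fail to be faithful. By Theorem~\ref{thm:syntax}, even the type $\mathbb{N}\to2$ must then be allowed several vertices representing the same function. We do not know whether the syntax of ML(UA) has a constructive realisation of this intensional kind in which $\Pi$-types have the correct homotopy type.

\appendix

\section{The size of the cofibrant replacement}

In~\cite{GH}, closure of the universe under $\Pi$-types is deduced from the assumption that all subsets of small sets are small. That assumption serves only to make $\LL X\to X$ a small map \cite[Remark~8.3]{GH}. What is actually needed is the following statement, applied to $X=\Pi_AB$, and it holds without the assumption.

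\begin{proposition}\label{prop:size}
If $X\to\Gamma$ is a small map and $\Gamma$ is cofibrant, then the composite $\LL X\to\Gamma$ is small.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma_n$. The sets $X_{\gamma\alpha}$ of simplices over the $\gamma\alpha$, with their restriction maps, form a small presheaf on $\Delta_{/[n]}$. By part~(v) of Theorem~\ref{thm:GH}, the simplices of $\LL X$ over $\gamma$ form the subset of the small set $D_n\times X_\gamma$ defined by the condition
\[
\text{for every $\delta\in s$ there is an $i$ such that } x\delta=s_id_i(x\delta).
\]
Since $\Gamma$ is cofibrant, we can decide whether $\gamma\delta=s_id_i(\gamma\delta)$. If not, the displayed equation is false. If so, it is an equation between two elements of the small set $X_{\gamma\delta}$. Hence the subset is defined by a bounded formula with small parameters, and so it is small.
\end{proof}

\end{document}
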